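# Causal discovery from ranks under arbitrary tail indices and hidden confounding: identification, inference and optimal graph recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** The causal tail coefficient detects ancestral relations in heavy-tailed linear structural equation models whose innovations share a tail index. It fails when a cause or a hidden confounder has a heavier tail. We show that the causal information is nevertheless contained in the ranks. For linear models with coefficients of either sign, any number of hidden variables and smooth tails with arbitrary indices, the copula of two variables determines whether the first is an ancestor of the second, and the ancestral graph can be estimated consistently. The relevant observations are those in which one variable is extreme and the other is not. Their distribution undergoes a phase transition at an explicit index. On one side of the transition, and in non-negative models with long-tailed innovations, a simple count is asymptotically geometric in the absence of a causal effect, however strong the confounding. This gives confidence statements for the ancestral graph itself. In sparse non-negative models with tail indices at most $\nu$ and effects at least $\theta$, the count recovers a graph on $d$ nodes from order $\theta^{-\nu}\log d$ observations. No method improves on this order, even with access to the original scale.

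## 1 Introduction

Two rivers may flood on the same day because one feeds the other, or because a storm has passed over both. Two asset prices may collapse together through contagion, or through a shock that neither of them caused. The common cause is often unrecorded, it may be more variable than anything that is recorded, and the scale on which effects add up is rarely known. Causal discovery in extremes has to cope with all three difficulties.

The standard tool is the causal tail coefficient (CTC) of Gnecco et al. (2021),
$$\Gamma_{j\ell}=\lim_{u\uparrow1}\mathbb E[F_\ell(X_\ell)\mid F_j(X_j)>u],$$
where $F_j$ is the CDF of $X_j$. In a linear structural equation model (SEM) with positive coefficients and regularly varying innovations with comparable tails, $\Gamma_{j\ell}=1$ exactly when $j$ is an ancestor of $\ell$. Routh and Bai (2026) extend this to homogeneous structural functions. Routh (2026) estimates the ancestral graph in that class from minimum ratios, following Gissibl et al. (2021). Bücher and Krali (2026), whose paper is our starting point, derive the joint limit law of the empirical CTCs and construct confidence sets for the graph $\{(j,\ell):\Gamma_{j\ell}>\gamma\}$. That graph is the ancestral graph only if $\gamma$ exceeds an unknown constant, which can be arbitrarily close to one. All of these causal conclusions rest on a common tail index.

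**Unequal tails and hidden confounders.** If a cause has a heavier tail than the innovation of its effect, or if a confounder has the heaviest tail, then $\Gamma_{j\ell}=\Gamma_{\ell j}=1$. Gnecco et al. (2021) point out this obstruction. Leimenstoll and Schienle (2026, Propositions 3.1 and 3.2) analyze it in detail and find that the CTC cannot separate heavy-tailed confounding from causation. The proposed remedies adjust for an observed confounder or a proxy (Pasche et al., 2023; Leimenstoll and Schienle, 2026; Li and Castro-Camilo, 2026).

Outside extreme value theory, overcomplete independent component analysis identifies ancestral relations in the presence of hidden variables, provided that the scale of each variable is known (Hoyer et al., 2008; Salehkaleybar et al., 2020). The post-nonlinear models of Zhang and Hyvärinen (2009) and Keropyan et al. (2023) allow unknown scales, but no hidden confounders. To our knowledge, it has been open whether ranks identify ancestral relations when tail indices differ and confounders are hidden.

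**Our contribution.** We answer this question affirmatively and determine how much data is needed in the non-negative case.

1. *Identification* (Theorems 3.1 and 3.3). Under a smoothness condition on the tails, the copula of $(X_j,X_\ell)$ determines whether $j$ is an ancestor of $\ell$. Coefficients may have either sign, any number of nodes may be hidden, and no configuration of tail indices is excluded. The criterion is explicit and yields a strongly consistent rank estimator.
2. *Inference* (Theorem 4.1). For non-negative linear and max-linear models, and for signed models within an explicit range of indices, we give an asymptotically distribution-free test of the hypothesis of no causal effect. It requires no intermediate sequence, bias condition, bootstrap or signal level $\gamma$.
3. *Optimality* (Theorem 4.3). The same statistic attains the minimax sample size for ancestral graph recovery in sparse non-negative linear models, in every dimension. The lower bound applies to all methods, including those that use the whole sample on its original scale.

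Several ingredients have precedents. Routh (2026) observes that small ratios $X_\ell/X_j$ for non-ancestral pairs come from an innovation that reaches $j$ but not $\ell$, and obtains the rate $n^{-1/\nu}$ for them under a common index $\nu$. That an extreme observation with a heavy-tailed error leaves a conditional law unchanged is familiar from Bayesian robustness (Dawid, 1973). Regions reached by two large jumps are studied by Nagaev and Zaigraev (2005) and Forsström and Steif (2020). Our count is the two-sample statistic of Rosenbaum (1954), applied to blocks of ranks. Lower bounds by moment matching are standard; see Lepski et al. (1999).

**Organization of the paper.** Section 2 introduces the model and the phase transition. Section 3 treats identification, and Section 4 treats testing and graph recovery. The proofs are in Appendix A and rely on two lemmas from Appendix B.

## 2 One extreme and one moderate variable

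### 2.1 Model and assumptions

Let $\mathcal G$ be a finite directed acyclic graph whose nodes $1,\dots,d$ are observed and whose other nodes are hidden. Write $\mathrm{pa}(j)$ and $\mathrm{an}(j)$ for the parents and ancestors of $j$, and let $\mathrm{An}(j)=\mathrm{an}(j)\cup\{j\}$. We consider the linear SEM
$$X_j=\sum_{r\in\mathrm{pa}(j)}b_{jr}X_r+\varepsilon_j=\sum_{r\in\mathrm{An}(j)}\beta_{r\to j}\varepsilon_r, \tag{2.1}$$
with real coefficients and independent innovations. Here $\beta_{j\to j}=1$, and we set $\beta_{r\to j}=0$ for $r\notin\mathrm{An}(j)$. As in Gnecco et al. (2021), we assume that $\beta_{r\to j}\ne0$ for $r\in\mathrm{An}(j)$.

The target is the edge set $E=\{(j,\ell)\in[d]^2:j\in\mathrm{an}(\ell)\}$ of the *ancestral graph*. Our procedures use only the ranks of $n$ independent copies $(X_{i1},\dots,X_{id})$ of $(X_1,\dots,X_d)$. Each variable may therefore be recorded after an unknown strictly increasing transformation.

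A random variable $\xi$ has *smooth tails* if it has a density $f$ that is infinitely differentiable outside a compact set and if, for each sign, one of the following holds as $x\to\infty$.

- The function $f(\pm x)$ is regularly varying with index $-\alpha^\pm(\xi)-1$, where $\alpha^\pm(\xi)\in(0,\infty)$, and $f^{(m)}(\pm x)=O(x^{-m}f(\pm x))$ for every $m$.
- We have $f^{(m)}(\pm x)=O(x^{-M})$ for all $m,M\ge0$. In this case we set $\alpha^\pm(\xi)=\infty$.

**Condition (T).** All innovations have smooth tails, and $\alpha^+(\varepsilon_j)<\infty$ for $j\in[d]$.

Student, Pareto, Fréchet and Burr laws qualify, with unrelated parameters at different nodes. Hidden innovations may also be Gaussian, exponential or lognormal, for instance. No smoothness is required in the bulk.

### 2.2 A phase transition

Fix distinct $j,\ell\in[d]$ and write $X=X_j$ and $Y=X_\ell$. For $r\in\mathrm{An}(\ell)$, let $\xi_r=\beta_{r\to\ell}\varepsilon_r$ and $c_r=\beta_{r\to j}/\beta_{r\to\ell}$. Then $X=W+\eta$, where
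$$Y=\sum_{r\in\mathrm{An}(\ell)}\xi_r,\qquad W=\sum_{r\in\mathrm{An}(\ell)}c_r\xi_r,\qquad \eta=\sum_{r\in\mathrm{An}(j)\setminus\mathrm{An}(\ell)}\beta_{r\to j}\varepsilon_r. \tag{2.2}$$
The variable $\eta$ is independent of $(W,Y)$, and it vanishes if and only if $j\in\mathrm{an}(\ell)$. Let $\rho(t)=\mathbb P(\eta>t)$.

There are two ways for $X$ to be large while $Y$ is moderate. Either $\eta$ is large, or two large terms cancel in $Y$ but not in $W$. Their costs are measured by
$$\alpha=\min_{r\in\mathrm{An}(j)\setminus\mathrm{An}(\ell)}\alpha^+(\beta_{r\to j}\varepsilon_r),\qquad 
\kappa=1+\min_{r,s\in\mathrm{An}(\ell):\,c_r>c_s}\{\alpha^+(\xi_r)+\alpha^-(\xi_s)\},$$
with $\min\emptyset=\infty$. Under Condition (T), we have $\alpha=\infty$ if and only if $j\in\mathrm{an}(\ell)$. Below, $|A|$ is the Lebesgue measure of $A$, and $\mathrm{RV}_a$ is the class of regularly varying functions with index $a$.

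**Theorem 2.1.** *Assume Condition (T). If $\alpha<\infty$, then $\rho\in\mathrm{RV}_{-\alpha}$. There is a function $\lambda$, with $\lambda\in\mathrm{RV}_{-\kappa}$ if $\kappa<\infty$ and $\lambda=0$ otherwise, such that, for every $M$ and as $t\to\infty$,*
$$\mathbb P(X>t,\,Y\in A)=\rho(t)\,\mathbb P(Y\in A)+\lambda(t)|A|+O\Big(\frac{\rho(t)+\lambda(t)}t+t^{-M}\Big), \tag{2.3}$$
*uniformly over Borel subsets $A$ of any compact interval $I$. In particular, if $\mathbb P(Y\in I)>0$, then in total variation*
$$\mathcal L(Y\mid X>t,\,Y\in I)\longrightarrow\begin{cases}\mathcal L(Y\mid Y\in I),&\alpha<\kappa,\\ \mathrm{Unif}(I),&\alpha>\kappa.\end{cases}$$

In the first regime, the limit is uniform on the rank scale. In the second, it is uniform on the unknown linear scale, so that the copula determines the quantile function of $Y$ up to an affine map.

**Example 2.2.** Let $X_1=\varepsilon_0+\varepsilon_1$ and $X_2=\varepsilon_0+\varepsilon_2$, where $\varepsilon_r$ is Student distributed with $\nu_r$ degrees of freedom. Both CTCs equal one as soon as $\nu_0<\min(\nu_1,\nu_2)$. For the pair $(1,2)$, we have $\alpha=\nu_1$ and $\kappa=\nu_0+\nu_2+1$. The limit in Theorem 2.1 thus reveals the absence of a causal effect whenever $\nu_1<\nu_0+\nu_2+1$. If $\nu_1>\nu_0+\nu_2+1$, it coincides with the limit for the causal model $X_1=\varepsilon_0$, $X_2=X_1+\varepsilon_2$.

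## 3 Identification for arbitrary tail indices

Example 2.2 shows that the first-order limit is not always enough. We therefore use two thresholds. When cancellation dominates, the section of the copula at the more extreme threshold reveals the linear scale of $Y$. On that scale, cancellation contributes a polynomial to the section at the less extreme threshold, up to a very small error. The contribution of $\eta$ involves the CDF of $Y$, which is not a polynomial. The case $\alpha=\kappa$ needs a separate argument, since $\eta$ then distorts the recovered scale as well.

Let $D(u,v)=\mathbb P(1-F_j(X_j)\le u,\ 1-F_\ell(X_\ell)\le v)$ be the survival copula of the pair, and write $D(u,[v,v'])=D(u,v')-D(u,v)$. Fix an integer $K\ge3$, put $N=K^3$, and let $\Pi_N$ be the set of polynomials of degree at most $N$. For $u<e^{-4}$, let $J_u=[1/\log(1/u),\,1-1/\log(1/u)]$, and define
$$\begin{aligned}S(u)&=D(u,[\tfrac14,\tfrac34])-\tfrac14D(u,J_u),\\ \Delta(u)&=\inf_{Q\in\Pi_N}\ \sup_{v\in J_u}\big|D(u,v)-Q\big(D(u^N,v)\big)\big|,\\ T_{j\ell}(u)&=\max\{S(u),\Delta(u)\}.\end{aligned}$$

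**Theorem 3.1 (Ancestral criterion).** *Assume Condition (T), and let $K$ be so large that all finite tail indices of the innovations lie in $(1/K,K-2)$. Then*
$$\lim_{u\downarrow0}\frac{T_{j\ell}(u)}{u^{K^2}}=\begin{cases}0,& j\in\mathrm{an}(\ell),\\ \infty,& j\notin\mathrm{an}(\ell).\end{cases}$$

**Corollary 3.2 (Identification).** *Consider two models satisfying Condition (T), with possibly different hidden nodes and tail indices. If their survival copulas of $(X_j,X_\ell)$ agree on $[0,u_0]\times[0,1]$ for some $u_0>0$, then $j$ is an ancestor of $\ell$ in both models or in neither. Hence the copula of $(X_1,\dots,X_d)$ determines $E$. Among models without hidden nodes, it determines $\mathcal G$.*

Let $R_{ij}$ be the rank of $X_{ij}$ among $X_{1j},\dots,X_{nj}$. Let $\widehat T_{j\ell}$ be obtained from $T_{j\ell}$ by replacing $D$ with
$$\widehat D(u,v)=\frac1n\sum_{i=1}^n\mathbf 1\Big(1-\frac{R_{ij}}{n+1}\le u,\ 1-\frac{R_{i\ell}}{n+1}\le v\Big).$$

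**Theorem 3.3 (Consistency).** *In the setting of Theorem 3.1, let $u_n\to0$ with $\log(1/u_n)=o(\log n)$. Then, almost surely, for all sufficiently large $n$,*
$$\big\{(j,\ell):j\ne\ell,\ \widehat T_{j\ell}(u_n)\le u_n^{K^2}\big\}=E.$$

Identification requires no knowledge of $K$, whereas the estimator requires this crude bound on the indices. The exponents were chosen to keep the proof short, and we make no claim about this estimator at moderate sample sizes. The next section gives a much simpler procedure for a large subclass of models.

## 4 Graph recovery

### 4.1 A distribution-free test

For non-negative models, we need neither smoothness nor regular variation.

**Condition (P).** The coefficients $b_{jr}$ are positive. Each innovation has a continuous distribution with support $[0,\infty)$ and is long-tailed, that is, $\mathbb P(\varepsilon_r>x+1)/\mathbb P(\varepsilon_r>x)\to1$ as $x\to\infty$. The model is either (2.1) or the recursive max-linear model of Gissibl and Klüppelberg (2018), in which the sums in (2.1) and (2.2) are replaced by maxima.

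Long-tailed laws include regularly varying and lognormal laws, and Weibull laws with shape below one. In the linear case, any finite left endpoints are allowed, because shifts do not change ranks.

For a trimming level $\tau\in(0,1/2)$, let $m=\lfloor(1/4-\tau/2)n\rfloor$ and $n_0=\lfloor n/2\rfloor$. Define a central and an outer block, each of size $2m$, by
$$\mathcal C=\{i:-m<R_{i\ell}-n_0\le m\},\qquad \mathcal O=\{i:-2m<R_{i\ell}-n_0\le 2m\}\setminus\mathcal C.$$
Our statistic counts the outer observations whose value of $X_j$ exceeds all central ones:
$$Z_{j\ell}=\#\Big\{i\in\mathcal O:R_{ij}>\max_{i'\in\mathcal C}R_{i'j}\Big\}.$$

**Theorem 4.1.** *Suppose that either (a) Condition (P) holds and $\tau$ is fixed, or (b) Condition (T) holds and $\tau=\tau_n\to0$ with $\log(1/\tau_n)=o(\log n)$.*

1. *If $j\notin\mathrm{an}(\ell)$, and if $\alpha<\kappa$ in case (b), then $\mathbb P(Z_{j\ell}\ge k)\to2^{-k}$ for every $k\in\mathbb N$.*
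2. *If $j\in\mathrm{an}(\ell)$, and if $\kappa<\infty$ in case (b), then $Z_{j\ell}\to\infty$ in probability.*

Thus $2^{-Z_{j\ell}}$ is an asymptotically valid p-value for the hypothesis that $j$ does not cause $\ell$. This hypothesis includes reverse causation and hidden confounding. Let $\widehat E_k=\{(j,\ell):j\ne\ell,\ Z_{j\ell}\ge k\}$.

**Corollary 4.2 (Confidence graph).** *In the setting of Theorem 4.1, assume in case (b) that all tail indices are finite and that the largest is less than one plus twice the smallest. For $\delta\in(0,1)$, let $k=\lceil\log_2\{d(d-1)/\delta\}\rceil$. Then*
$$\lim_{n\to\infty}\mathbb P(E\subseteq\widehat E_k)=1,\qquad \liminf_{n\to\infty}\mathbb P(\widehat E_k=E)\ge1-\delta.$$

### 4.2 The optimal sample size

Corollary 4.2 concerns a fixed model. We now give a finite-sample result that is uniform over a class of models.

Fix $\nu>0$ and a finite set $\mathcal F$ of laws on $(0,\infty)$ that contains the standard $\nu$-Fréchet law. Suppose that each member has a bounded, continuous and positive density $f$ on $(0,\infty)$ with $f(x)\asymp x^{-a-1}$ as $x\to\infty$, where $a\in(0,\nu]$ may depend on the member. Fix also $s\ge2^{\lfloor\nu\rfloor}$. Let $\mathcal M(d,\theta)$ be the class of models (2.1) with positive coefficients, innovation laws in $\mathcal F$, $d$ observed nodes and any number of hidden nodes, such that
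$$|\mathrm{an}(j)|\le s,\qquad \theta\le\beta_{r\to j}\le1\qquad\text{for all }j\in[d],\ r\in\mathrm{an}(j).$$

**Theorem 4.3 (Minimax graph recovery).** *There are positive constants $\theta_0,c_0,C_1,C_2$, depending only on $\mathcal F$ and $s$, such that the following hold for all $d\ge2$, $\theta\in(0,\theta_0]$ and $\delta\in(0,1/10]$.*

1. *Let $\tau=1/6$ and $k=\lceil C_1\log(d/\delta)\rceil$. If $n\ge C_2\theta^{-\nu}\log(d/\delta)$, then $\mathbb P(\widehat E_k=E)\ge1-\delta$ for every model in $\mathcal M(d,\theta)$.*
2. *If $n\le c_0\theta^{-\nu}\log(d/\delta)$, then every estimator $\widetilde E$ based on the untransformed sample satisfies $\mathbb P(\widetilde E=E)<1-\delta$ for some model in $\mathcal M(d,\theta)$ with IID $\nu$-Fréchet innovations.*

The estimator does not use $\theta$. For fixed $d$, the smallest detectable effect has order $n^{-1/\nu}$, the reciprocal of the largest of $n$ Fréchet innovations. This remains true for $\nu>2$, where one might expect moment methods to reach $n^{-1/2}$. The proof shows why they cannot: hidden confounders can imitate a small causal effect throughout the bulk, so that only the extreme observations distinguish the two.

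## Appendix A. Proofs

The letters $c$ and $C$ denote positive constants that may change from line to line. We use the uniform convergence theorem, Potter's bounds and Karamata's theorem for regularly varying functions (Bingham et al., 1987, Section 1.5).

### A.1 Proofs for Section 2

We prove a version of (2.3) for growing intervals. Let $p,\vartheta,w_0,a$ be as in Lemma B.1. For large $t$ and $|y|\le\vartheta t/2$, put
$$s_t(y)=\int_{t/2}^\infty\rho(t-w)\,p(w,y)\,\mathrm dw.$$

**Lemma A.1.** *Assume Condition (T). Uniformly in $1\le L\le\vartheta t/2$ and Borel sets $A\subseteq[-L,L]$,*
$$\mathbb P(X>t,Y\in A)=\rho(t)\{\mathbb P(Y\in A)+O(L/t)\}+\int_As_t(y)\,\mathrm dy. \tag{A.1}$$
*If $\kappa=\infty$, then $\sup s_t=O(t^{-M})$ for every $M$. If $\kappa<\infty$, then $\lambda(t):=s_t(0)$ belongs to $\mathrm{RV}_{-\kappa}$ and, for every $m\ge0$ and large $t$,*
$$\sup|s_t^{(m)}|=O(t^{-m}\lambda(t)),\qquad s_t''(0)\ge c\,t^{-2}\lambda(t). \tag{A.2}$$

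*Proof.* For bounded measurable $\psi$ supported in $[-L,L]$, define the signed measure $P_\psi(\mathrm dw)=\mathbb E[\psi(Y);W\in\mathrm dw]$. By independence of $\eta$ and $(W,Y)$,
$$\mathbb E[\psi(Y);X>t]=\int_{(-\infty,t/2]}\rho(t-w)\,P_\psi(\mathrm dw)+\int\psi(y)s_t(y)\,\mathrm dy. \tag{A.3}$$
If $\eta=0$, the first integral and $\rho(t)$ vanish, and (A.1) follows. Otherwise, Lemma B.1(iii) gives $\sup_{x\ge t/2}|\rho^{(m)}(x)|=O(t^{-m}\rho(t))$. Hence, for $w\le t/2$ and $m\ge1$,
$$\Big|\rho(t-w)-\sum_{i<m}\rho^{(i)}(t)\frac{(-w)^i}{i!}\Big|\le C_m\rho(t)\frac{|w|^m}{t^m}. \tag{A.4}$$
Take $\psi=\mathbf 1_A$ and $m=1$, and use Markov's inequality on $\{W>t/2\}$. The first integral in (A.3) then differs from $\rho(t)\mathbb P(Y\in A)$ by at most $C\rho(t)t^{-1}\mathbb E[|W|;|Y|\le L]$. By Lemma B.1(i),
$$\mathbb E[|W|;|Y|\le L]\le w_0+L/\vartheta+CL\int_{w_0}^\infty w^{-1-a}\,\mathrm dw=O(L).$$
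This proves (A.1).

If $\kappa<\infty$, substitute $w=tx$ in the definition of $s_t(0)$. Since $\rho(t-tx)\to\mathbf 1(x>1)$ for $x\ne1$, Potter's bounds and dominated convergence give $\lambda(t)\sim tp(t,0)/\kappa$. The same argument gives $\int_{t/2}^\infty\rho(t-w)w^{-2}p(w,0)\,\mathrm dw\asymp t^{-2}\lambda(t)$. The remaining claims follow from Lemma B.1(ii) by differentiating under the integral. ∎

*Proof of Theorem 2.1.* The claim about $\rho$ is Lemma B.1(iii). Apply Lemma A.1 with $L$ fixed, noting that $s_t(y)=\lambda(t)\{1+O(1/t)\}$ on $[-L,L]$ if $\kappa<\infty$. This gives (2.3), and the limits follow by comparing indices. ∎

### A.2 Proofs for Section 3

*Proof of Theorem 3.1.* All limits are taken as $u\downarrow0$. Define $t$ and $t'$ by $\mathbb P(X>t)=u$ and $\mathbb P(X>t')=u^N$. By Lemma B.1(iii), the upper tail of $X$ is regularly varying with some index $-\alpha_0$, where $1/K<\alpha_0<K$. Thus $t=u^{-1/\alpha_0+o(1)}$ and $t'=t^{N+o(1)}$. We have $N/\alpha_0>K^2$, and $(\alpha+2)/\alpha_0<K^2$ if $\alpha<\infty$. As $T_{j\ell}\ge0$, it suffices to show that
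$$T_{j\ell}(u)\le t^{-N+o(1)}\ \text{ if }\alpha=\infty,\qquad T_{j\ell}(u)\ge t^{-\alpha-2+o(1)}\ \text{ if }\alpha<\infty. \tag{A.5}$$

Let $F=F_\ell$, $I=\{y:1-F(y)\in J_u\}$ and $I_0=\{y:1/4\le F(y)\le3/4\}$. Since $Y$ has a finite moment of some positive order, $I\subseteq[-L,L]$ with $L=t^{o(1)}$. Put $G_t(y)=\mathbb P(X>t,Y\le y)=u-D(u,1-F(y))$. In the notation of Lemma B.2, with suprema taken over $I$,
$$S(u)=\mathbb P(X>t,Y\in I_0)-\tfrac14\mathbb P(X>t,Y\in I),\qquad \Delta(u)=\Delta(G_t\mid G_{t'}).$$

*Case 1: $\alpha=\kappa=\infty$.* Taking $Q$ constant shows that $T_{j\ell}(u)\le\mathbb P(X>t,Y\in I)$. By Lemma A.1, this is $O(t^{-M})$ for every $M$.

*Case 2: $\alpha<\kappa$.* Lemma A.1 gives $S(u)=\rho(t)\{1/2-1/4+o(1)\}$, which implies (A.5).

In the remaining cases, $\kappa<\infty$ and $\kappa\le\alpha$. Then $Y$ is unbounded in both directions, so that $I\uparrow\mathbb R$. Put
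$$\mu=\rho(t')/\lambda(t')\le t^{o(1)},\qquad z(y)=y+\mu F(y).$$
By (A.1) and (A.2), the oscillation of $G_t$ on $I$ is at most $\lambda(t)t^{o(1)}$. By the same formulas, $G_{t'}/\lambda(t')$ equals $z+O(t^{-N+o(1)})$ on $I$, up to an additive constant. Lemma B.2 yields
$$\Delta(u)=\Delta(G_t\mid z)+O(\lambda(t)t^{-N+o(1)}). \tag{A.6}$$
Moreover, a Taylor expansion of $s_t$ in (A.1) gives $Q_t\in\Pi_N$ such that, uniformly on $I$,
$$G_t(y)=Q_t(y)+\rho(t)\{F(y)+o(1)\}+O(\lambda(t)t^{-N+o(1)}). \tag{A.7}$$

*Case 3: $\kappa<\alpha=\infty$.* Here $\rho(t)=\mu=0$, so (A.6) and (A.7) give $\Delta(u)\le t^{-N+o(1)}$. Also, $S(u)=\lambda(t)\{|I_0|-|I|/4+o(1)\}$ is eventually negative.

*Case 4: $\kappa<\alpha<\infty$.* Now $\mu=t^{-N(\alpha-\kappa)+o(1)}$. By Lemma B.2, replacing $z$ with the identity $y$ in (A.6) costs at most $\lambda(t)\mu t^{o(1)}$. Since $N>\max(1,\alpha-\kappa)$, this error and those in (A.6) and (A.7) are all $o(\rho(t))$. Therefore,
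$$\Delta(u)=\rho(t)\{\Delta(F\mid y)+o(1)\}.$$
The quantity $\Delta(F\mid y)$ increases with $I$. It is eventually positive, because the bounded non-constant function $F$ is not a polynomial on $\mathbb R$. This proves (A.5).

*Case 5: $\alpha=\kappa<\infty$.* Now $\mu$, $1/\mu$ and $\rho(t)/\lambda(t)$ are all $t^{o(1)}$. By (A.6), it suffices to prove that
$$\Delta(G_t\mid z)\ge\lambda(t)t^{-2+o(1)}. \tag{A.8}$$
We proceed in three steps. Write $\langle\omega,\phi\rangle=\int\omega\phi\,\mathrm dy$. Let $\Omega_m$ be the space of bounded measurable functions $\omega$ with compact support such that $\langle\omega,y^h\rangle=0$ for $0\le h\le m$.

*Step 1: a second-order expansion.* For $\omega\in\Omega_2$, let $\psi(y)=\int_y^\infty\omega$. This function is bounded and compactly supported, and
$$\int\psi=\int y\psi=0,\qquad \int y^2\psi=\tfrac13\langle\omega,y^3\rangle,\qquad \langle\omega,G_t\rangle=\mathbb E[\psi(Y);X>t].$$
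Suppose that $\psi$ is supported in $[-l,l]$. By Lemma B.1(i) and the two vanishing moments, the measure $P_\psi$ has, for $|w|>\max(w_0,l/\vartheta)$, the density
$$\int\psi(y)p(w,y)\,\mathrm dy=O(\|\psi\|_\infty\, l^3|w|^{-4-a}). \tag{A.9}$$
Thus $\int|w|^3|P_\psi|(\mathrm dw)<\infty$, and we may define linear functionals on $\Omega_2$ by $m_i(\omega)=\int w^iP_\psi(\mathrm dw)$ for $i=0,1,2$.

Suppose that all three vanish at $\omega$. Then $\int_{(-\infty,t/2]}w^iP_\psi(\mathrm dw)=O(t^{i-3})$ for $i\le2$. By (A.4) with $m=3$, the first integral in (A.3) is $O(\rho(t)t^{-3})$. Expanding $s_t$ in the second integral, we obtain
$$\langle\omega,G_t\rangle=\tfrac16s_t''(0)\langle\omega,y^3\rangle+O(\lambda(t)t^{-3+o(1)}). \tag{A.10}$$

*Step 2: test functions.* The spaces $\Omega_m$ are invariant under the dilations $\omega^{(l)}(y)=\omega(y/l)/l$, which replace $\psi$ with $\psi(\cdot/l)$. For fixed $\omega\in\Omega_2$, (A.9) shows that, as $l\to\infty$,
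$$|m_i(\omega^{(l)})|\le C\,\mathbb E[|W|^i;|W|\le Cl]+Cl^{i-a}=o(l^2),\qquad i=0,1,2.$$
Furthermore, $\langle\omega^{(l)},y^hF^k\rangle=O(l^h)$ for all $h,k\ge0$. By dominated convergence,
$$l^{-h}\langle\omega^{(l)},y^hF\rangle\to\int_0^\infty\omega(y)y^h\,\mathrm dy.$$

Fix $3\le i\le N$. Since $y^{i-1}\mathbf 1(y>0)$ is not a polynomial, some $\omega\in\Omega_N$ has $\int_0^\infty\omega y^{i-1}\ne0$. Along its dilations, $\langle\cdot,y^{i-1}F\rangle$ has exact order $l^{i-1}$, whereas the functionals
$$m_0,\quad m_1,\quad m_2,\qquad \langle\cdot,y^hF^k\rangle\quad(h\le i-2,\ k\le N) \tag{A.11}$$
are $o(l^{i-1})$. Hence $\langle\cdot,y^{i-1}F\rangle$ is not a linear combination of them on $\Omega_N$. It follows that there is $\omega_i\in\Omega_N$ at which all functionals in (A.11) vanish, while $\langle\omega_i,y^{i-1}F\rangle=1$. Expanding $z^k=(y+\mu F)^k$ gives
$$\langle\omega_i,z^k\rangle=0\quad(k<i),\qquad \langle\omega_i,z^i\rangle=i\mu,\qquad |\langle\omega_i,z^k\rangle|\le t^{o(1)}\quad(i<k\le N). \tag{A.12}$$

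The same dilation argument gives $\omega_*\in\Omega_2$ with $\langle\omega_*,y^3\rangle=1$ that is annihilated by $m_0,m_1,m_2$ and is orthogonal to $F$, $yF$ and $F^2$. In particular, $\omega_*$ is orthogonal to $1$, $z$ and $z^2$. None of these test functions depends on $u$, so their supports eventually lie in $I$.

*Step 3: conclusion.* Let $\sum_{k\le N}q_kz^k$ be a best uniform approximation of $G_t$ on $I$, and put $e=\Delta(G_t\mid z)+\lambda(t)t^{-3}$. As $\langle\omega_i,y^3\rangle=0$, (A.10) gives
$$\Big|\sum_{k\le N}q_k\langle\omega_i,z^k\rangle\Big|\le e\,t^{o(1)},\qquad 3\le i\le N.$$
By (A.12), this system is triangular. Downward induction from $i=N$ yields $|q_i|\le e\,t^{o(1)}$ for all $i\ge3$. Consequently, $|\langle\omega_*,G_t\rangle|\le e\,t^{o(1)}$. On the other hand, (A.10) and (A.2) give $\langle\omega_*,G_t\rangle\ge c\lambda(t)t^{-2}$. Thus $e\ge\lambda(t)t^{-2+o(1)}$, which implies (A.8). ∎

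*Proof of Corollary 3.2.* Apply Theorem 3.1 with a value of $K$ that suits both models. For the last claim, let $r\in\mathrm{an}(\ell)$. Given $(X_q)_{q\in\mathrm{an}(\ell)}$, the law of $X_\ell$ is that of $\varepsilon_\ell$ shifted by $\sum_{q\in\mathrm{pa}(\ell)}b_{\ell q}X_q$. The ancestors have a joint density, so $X_r$ is not a function of the others. Hence $r\notin\mathrm{pa}(\ell)$ if and only if $X_\ell$ and $X_r$ are conditionally independent given the other ancestors of $\ell$. This is a property of the copula. ∎

*Proof of Theorem 3.3.* The multivariate Dvoretzky–Kiefer–Wolfowitz inequality (Kiefer, 1961) and Lipschitz continuity of $D$ give $\sup|\widehat D-D|=O(\sqrt{\log n/n})$ almost surely. Every fixed power of $u=u_n$ is $n^{-o(1)}$, and $|\widehat S-S|\le n^{-1/2+o(1)}$.

If $\kappa<\infty$, then (A.3) shows that the range of $D(u^N,\cdot)$ on $J_u$ has length at least $\lambda(t')=n^{-o(1)}$ for large $n$. Lemma B.2 gives $|\widehat\Delta-\Delta|\le n^{-1/2+o(1)}$, and Theorem 3.1 applies.

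If $\kappa=\infty$ and $\alpha<\infty$, use $\widehat T_{j\ell}\ge\widehat S$ and Case 2 above. If $\kappa=\alpha=\infty$, use $\widehat T_{j\ell}\le\widehat D(u,J_u)$ and Case 1. ∎

### A.3 Proofs for Section 4

Write $(X_i,Y_i,W_i,\eta_i)$ for the $i$th copy of $(X,Y,W,\eta)$. The blocks $\mathcal C$, $\mathcal O$ and $\mathcal B=\mathcal C\cup\mathcal O$ depend only on the $Y_i$. They are therefore independent of the $\eta_i$.

*Proof of Theorem 4.1, part 1.* The event $\{Z_{j\ell}\ge k\}$ occurs if and only if the $k$ largest $X_i$ with $i\in\mathcal B$ all have their indices in $\mathcal O$. The corresponding event for the $\eta_i$ has probability $\binom{2m}k/\binom{4m}k\to2^{-k}$. It suffices to show that the two sets of $k$ indices coincide with probability tending to one. Let $\eta_{(1)}>\eta_{(2)}>\cdots$ be the ordered values $\eta_i$, $i\in\mathcal B$.

In case (a), we have $0\le W\le Y\max_rc_r$. Since $\tau$ is fixed, there is a constant $C$ such that $0\le W_i\le C$ for all $i\in\mathcal B$, with probability tending to one. Also, $\eta_{(k+1)}\to\infty$ in probability. This settles the max-linear model, in which $X=W\vee\eta$.

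For the linear model, we need $\mathbb P(\eta_{(k)}-\eta_{(k+1)}\le C)\to0$. Sums of independent long-tailed variables are long-tailed (Embrechts and Goldie, 1980). On the event in question, therefore,
$$\frac{\rho(\eta_{(k)})}{\rho(\eta_{(k+1)})}\ge\frac{\rho(\eta_{(k+1)}+C)}{\rho(\eta_{(k+1)})}=1-o_{\mathbb P}(1).$$
The left-hand side is a ratio of consecutive uniform order statistics and has the $\mathrm{Beta}(k,1)$ law. The claim follows.

In case (b), choose $t_n$ with $n\rho(t_n)=1$. Then $(\eta_{(k)},\eta_{(k+1)})/t_n$ converges in law to a pair of almost surely distinct positive variables. Choose $L=n^{o(1)}$ with $\mathbb P(|Y|>L)\le\tau_n^2$. By Markov's inequality, $|Y_i|\le L$ for all $i\in\mathcal B$, with probability tending to one. For fixed $x>0$, Lemma B.1(ii) and $\alpha<\kappa$ give
$$n\,\mathbb P(W>xt_n,\ |Y|\le L)\to0.$$
By independence, $n\,\mathbb P(\eta>xt_n,\ W<-xt_n)\to0$ as well. Outside events of vanishing probability, the two index sets thus coincide whenever $\eta_{(k+1)}>0$ and $\eta_{(k)}-\eta_{(k+1)}>2xt_n$. Let $n\to\infty$ and then $x\downarrow0$. ∎

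*Proof of Theorem 4.1, part 2.* In case (a), let $\beta=\beta_{j\to\ell}$. Positivity gives $Y\ge\beta X$. Let $y_1<y_2$ be quantiles of $Y$ at two levels in $(3/4-\tau/2,\,1-\tau)$. With probability tending to one,
$$Y_i\le y_1\ \text{ for all }i\in\mathcal C,\qquad i\in\mathcal O\ \text{ whenever }y_1<Y_i\le y_2. \tag{A.13}$$
On this event,
$$Z_{j\ell}\ge\#\{i:\beta X_i>y_1,\ Y_i\le y_2\}. \tag{A.14}$$
An observation is counted on the right if $y_1<\beta\varepsilon_j\le(y_1+y_2)/2$ and the other terms $\xi_r$ of $Y$ sum to at most $(y_2-y_1)/2$. This has positive probability, so $Z_{j\ell}\to\infty$ in probability.

In case (b), choose $t_n$ with $n\lambda(t_n)\to1$. Recall that $Y$ is unbounded in both directions. There is $L_0$ such that, for every fixed $L>L_0$ and with probability tending to one, $|Y_i|\le L_0$ on $\mathcal C$ and all $i$ with $L_0<|Y_i|\le L$ lie in $\mathcal O$.

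By (2.3), the numbers of observations with $X_i>xt_n$ in these two ranges of $|Y_i|$ are binomial, with means converging to $2L_0x^{-\kappa}$ and $2(L-L_0)x^{-\kappa}$. If the first number is zero, then $Z_{j\ell}$ is at least the second. The claim follows by choosing first $x$ and then $L$ large. ∎

*Proof of Corollary 4.2.* In case (b), the assumption on the indices gives $\alpha<\kappa$ for all non-ancestral pairs. For ancestral pairs, $c_j\ne0=c_\ell$, so $\kappa<\infty$. Now apply Theorem 4.1 and the union bound. ∎

*Proof of Theorem 4.3, part 1.* All constants depend only on $\mathcal F$ and $s$. Fix a pair $(j,\ell)$, and let $y_1,y_2,y_3$ be the quantiles of $Y$ at levels $0.7$, $0.8$ and $0.9$. The variable $Y$ is a sum of at most $s+1$ innovations with coefficients at most one, so $y_3\le C$. It has a bounded density, since $\varepsilon_\ell$ has coefficient one, so $y_1\ge c$ and $y_2-y_1\ge c$. By Hoeffding's inequality, with probability at least $1-Ce^{-cn}$, (A.13) holds and $Y_i\le y_3$ on $\mathcal B$. Call this event $\mathcal E$.

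Suppose that $j\in\mathrm{an}(\ell)$. The density of $\varepsilon_j$ is at least $cx^{-\nu-1}$ for $x\ge y_1$. The event described after (A.14) thus has probability at least $c\beta^\nu\ge c\theta^\nu$. By Chernoff's bound,
$$\mathbb P(\mathcal E,\ Z_{j\ell}<k)\le e^{-cn\theta^\nu}\qquad\text{if }k\le cn\theta^\nu.$$

Suppose that $j\notin\mathrm{an}(\ell)$. On $\mathcal E$, we have $0\le W_i\le y_3/\theta$ for $i\in\mathcal B$. Let $\eta^*=\max_{i\in\mathcal C}\eta_i$. Since $\eta\ge\varepsilon_j$,
$$\mathbb P(\eta^*<2y_3/\theta)\le Ce^{-cn\theta^\nu}.$$
On $\mathcal E\cap\{\eta^*\ge2y_3/\theta\}$, we have $Z_{j\ell}\le Z^*:=\#\{i\in\mathcal O:\eta_i>\eta^*/2\}$. Summing over the terms of $\eta$, we also have, for all $x\ge0$,
$$\rho(x/2)\le\sum_r\mathbb P\Big(\beta_{r\to j}\varepsilon_r>\frac x{2s+2}\Big)\le C\sum_r\mathbb P(\beta_{r\to j}\varepsilon_r>x)\le C_3\,\rho(x).$$
Given $\eta^*$, the variable $Z^*$ is therefore binomial with mean at most $2C_3m\rho(\eta^*)$. As $\rho(\eta^*)$ is the minimum of $2m$ independent uniform variables, $2m\rho(\eta^*)$ is stochastically smaller than a standard exponential variable. Hence
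$$\mathbb E\big[\{1+1/(2C_3)\}^{Z^*}\big]\le\mathbb E\big[e^{m\rho(\eta^*)}\big]\le2,$$
and $\mathbb P(Z^*\ge k)\le2e^{-ck}$.

Altogether, $\mathbb P(\widehat E_k\ne E)\le Cd^2(e^{-cn\theta^\nu}+e^{-ck})$ whenever $k\le cn\theta^\nu$. Choose $C_1$ and then $C_2$ large enough. ∎

*Proof of Theorem 4.3, part 2.* Let $q=\lfloor\nu\rfloor+1$ and $R=2^{q-1}$. Let $k_1^0\le\dots\le k_R^0$ list the cardinalities of the even subsets of $[q]$, and let $k_1^1\le\dots\le k_R^1$ list those of the odd subsets. Since $\sum_k(-1)^k\binom qkk^i=0$ for $i<q$,
$$\sum_r(k_r^0)^i=\sum_r(k_r^1)^i,\qquad 0\le i<q. \tag{A.15}$$
Let $\zeta_0,\dots,\zeta_R$ be IID standard $\nu$-Fréchet variables. For $\iota\in\{0,1\}$, let $P_\iota$ be the law of
$$X=\sum_{r=1}^R\zeta_r,\qquad Y=\theta\sum_{r=1}^Rk_r^\iota\zeta_r+\zeta_0=\iota\theta X+\theta\sum_{r=2}^R(k_r^\iota-\iota)\zeta_r+\zeta_0.$$
We regard $\zeta_2,\dots,\zeta_R$ as hidden nodes and omit edges with coefficient zero. For $\theta\le1/q$, both models belong to $\mathcal M(2,\theta)$. The variable $X$ is an ancestor of $Y$ if and only if $\iota=1$.

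Condition on the order statistics of $\zeta_1,\dots,\zeta_R$, which determine $X$. The $i$th conditional moment of $\sum_rk_r\zeta_r$ is a symmetric polynomial of degree $i$ in $(k_1,\dots,k_R)$. It is therefore a function of the first $i$ power sums. By (A.15), the two shifts $\theta\sum_rk_r^\iota\zeta_r\in[0,q\theta X]$ have the same conditional moments of all orders below $q$.

The Fréchet density $f$ is smooth on $\mathbb R$, with integrable derivatives, and
$$\Big\|f(\cdot-x)-\sum_{i<q}\frac{(-x)^i}{i!}f^{(i)}\Big\|_1\le\frac{|x|^q}{q!}\|f^{(q)}\|_1.$$
The two conditional laws of $Y$ are thus within $C(\theta X)^q$ of each other in total variation. As $\mathbb P(X>x)\le Cx^{-\nu}$ and $q>\nu$,
$$\mathrm{TV}(P_0,P_1)\le\mathbb E\min\{1,C(\theta X)^q\}\le C\theta^\nu.$$
For small $\theta_0$, coupling the observations one at a time gives $\mathrm{TV}(P_0^n,P_1^n)\le1-e^{-Cn\theta^\nu}$.

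Now take $\lfloor d/2\rfloor\ge d/3$ independent pairs with independent uniform labels $\iota$, adding an isolated node if $d$ is odd. Recovering $E$ requires recovering every label. The posterior factorizes over the pairs, so the average success probability of any estimator is at most
$$\big(1-\tfrac12e^{-Cn\theta^\nu}\big)^{\lfloor d/2\rfloor}\le\exp\big(-\tfrac d6e^{-Cn\theta^\nu}\big).$$
If this is at least $1-\delta$, then $Cn\theta^\nu\ge\log\{d/(12\delta)\}\ge\frac16\log(d/\delta)$, where we used $d/\delta\ge20$. This is impossible for small $c_0$. ∎

## Appendix B. Auxiliary results

**Lemma B.1.** *Assume Condition (T). There are $\vartheta,w_0,a>0$ such that the law of $(W,Y)$ has an infinitely differentiable density $p$ on the cone $\{|w|\ge w_0,\ |y|\le\vartheta|w|\}$, and the following hold.*

*(i) On the cone, $|\partial_y^mp(w,y)|\le C_m|w|^{-2-m-a}$ for every $m\ge0$.*

*(ii) Let $w\to+\infty$ with $|y|\le\vartheta w$. If $\kappa=\infty$, then $p(w,y)=O(w^{-M})$ for every $M$. If $\kappa<\infty$, then $p(\cdot,0)\in\mathrm{RV}_{-\kappa-1}$ and*
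$$|\partial_y^mp(w,y)|\le C_mw^{-m}p(w,0),\qquad \partial_y^2p(w,0)\ge cw^{-2}p(w,0).$$

*(iii) Let $\bar H$ be the survival function of a finite sum of independent variables with smooth tails whose smallest upper index $\alpha_*$ is finite. Then $\bar H\in\mathrm{RV}_{-\alpha_*}$, the function $\bar H$ is smooth for large arguments, and $\bar H^{(m)}(t)=O(t^{-m}\bar H(t))$ for every $m$.*

*Proof.* Let $R=|\mathrm{An}(\ell)|$, $c^*=1+\max_r|c_r|$ and $\vartheta=1/(20Rc^*)$. Take a smooth non-negative partition of unity $\chi_-+\chi_0+\chi_+=1$, with $\chi_0$ supported in $[-2\vartheta,2\vartheta]$ and $\chi_\pm$ supported in $\pm[\vartheta,\infty)$. With $f_r$ the density of $\xi_r$, put
$$g_{r,\sigma}(x)=\chi_\sigma(x)\,tf_r(tx),\qquad\sigma\in\{-,0,+\}.$$
Let $\pi_{r,\pm}=tf_r(\pm t)$ if $\alpha^\pm(\xi_r)<\infty$. Otherwise let $\pi_{r,\pm}=t^{-M}$, with $M$ arbitrarily large. For large $t$, the function $g_{r,\pm}$ is smooth. Its integral, its supremum and the supremum of each of its derivatives are $O(\pi_{r,\pm})$.

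The law of $(W,Y)/t$ is a sum over sign patterns $(\sigma_r)_r$. The term for a given pattern is the image of $\prod_rg_{r,\sigma_r}(x_r)\,\mathrm dx_r$ under the map $x\mapsto(w,y)=(\sum_rc_rx_r,\sum_rx_r)$. We study these terms on $B=(1/2,2)\times(-2\vartheta,2\vartheta)$. Call $(r,s)$ a *cancelling pair* of the pattern if $\sigma_r=+$, $\sigma_s=-$ and $c_r>c_s$.

Suppose that a pattern has no cancelling pair. Then some $\bar c\in[-c^*,c^*]$ satisfies $c_r\le\bar c$ whenever $\sigma_r=+$, and $c_r\ge\bar c$ whenever $\sigma_r=-$. On the support of the term, $|y|<2\vartheta$ implies
$$w=\bar cy+\sum_r(c_r-\bar c)x_r\le2c^*\vartheta+4Rc^*\vartheta<1/2.$$
Such a pattern gives no mass to $B$.

A pattern with a cancelling pair $(r,s)$ has the density
$$\frac1{c_r-c_s}\int g_{r,+}\Big(\frac{w'-c_sy'}{c_r-c_s}\Big)\,g_{s,-}\Big(\frac{c_ry'-w'}{c_r-c_s}\Big)\prod_{q\ne r,s}g_{q,\sigma_q}(x_q)\,\mathrm dx_q, \tag{B.1}$$
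where $w'=w-\sum_{q\ne r,s}c_qx_q$ and $y'=y-\sum_{q\ne r,s}x_q$. This density is smooth. It is $O(\prod_{q:\sigma_q\ne0}\pi_{q,\sigma_q})$, and so is each of its derivatives. Summing over patterns defines $t^2p(tw,ty)$ on $B$, and these continuous versions agree for different $t$. This proves (i) for $w>0$, as well as (ii) for $\kappa=\infty$. For $w<0$, replace every $c_r$ with $-c_r$.

Now let $\kappa<\infty$. Let $\Lambda(t)$ be the sum of $\pi_{r,+}\pi_{s,-}$ over all pairs with $c_r>c_s$ for which both indices are finite. Then $\Lambda\in\mathrm{RV}_{1-\kappa}$. Patterns that have at least three non-zero signs, or that involve an infinite index, contribute $o(\Lambda)$ on $B$, as do their derivatives.

Each remaining pattern consists of one cancelling pair and zeros. The measures $g_{q,0}(x)\,\mathrm dx$ converge weakly to the point mass at zero. By the uniform convergence theorem, (B.1) at $(1,y)$, divided by $\pi_{r,+}\pi_{s,-}$, converges to
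$$h_{rs}(y)=\frac1{c_r-c_s}\Big(\frac{1-c_sy}{c_r-c_s}\Big)^{-\alpha^+(\xi_r)-1}\Big(\frac{1-c_ry}{c_r-c_s}\Big)^{-\alpha^-(\xi_s)-1}.$$
The cutoffs do not appear, because both expressions in parentheses exceed $2\vartheta$. Since the derivatives of each order are bounded, the Arzelà–Ascoli theorem shows that the second derivatives converge as well. Finally, $h_{rs}(0)>0$ and
$$\frac{h_{rs}''(0)}{h_{rs}(0)}\ge(\log h_{rs})''(0)=\{\alpha^+(\xi_r)+1\}c_s^2+\{\alpha^-(\xi_s)+1\}c_r^2>0.$$
Thus $t^2p(t,0)\sim\sum h_{rs}(0)\pi_{r,+}\pi_{s,-}\asymp\Lambda(t)$, and $t^4\partial_y^2p(t,0)\ge c\Lambda(t)$ for large $t$. This proves (ii).

For (iii), use the same decomposition in one dimension, with $R$ the number of summands and $c^*=1$. A pattern charges $(1/2,2)$ only if it contains a plus sign, and derivatives can then be placed on the corresponding factor. Let $\Lambda(t)$ now be the sum of those $\pi_{r,+}$ with a finite index, so that $\Lambda\in\mathrm{RV}_{-\alpha_*}$. As above, the density $h$ of the sum satisfies $th(t)\sim\Lambda(t)$ and $t^{m+1}h^{(m)}(t)=O(\Lambda(t))$. Karamata's theorem completes the proof. ∎

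For bounded functions $\phi,\psi$ on a set $I$, let
$$\Delta(\phi\mid\psi)=\inf_{Q\in\Pi_N}\|\phi-Q\circ\psi\|,$$
where $\|\cdot\|$ is the supremum norm on $I$. This quantity is $1$-Lipschitz in $\phi$ and invariant under invertible affine transformations of $\psi$.

**Lemma B.2.** *There are $e_N,C_N>0$, depending only on $N$, with the following property. If $\psi(I)$ is a compact interval of length $l>0$ and $\|\tilde\psi-\psi\|\le el$ with $e\le e_N$, then*
$$|\Delta(\phi\mid\tilde\psi)-\Delta(\phi\mid\psi)|\le C_N\,e\,(\sup\phi-\inf\phi).$$

*Proof.* We may assume that $\psi(I)=[0,1]$ and $\inf\phi=0$. All norms on $\Pi_N$ are equivalent, so for $e\le1$,
$$\|Q\circ\tilde\psi-Q\circ\psi\|\le e\sup_{[-1,2]}|Q'|\le Ce\|Q\circ\psi\|. \tag{B.2}$$
By comparison with $Q=0$, the two infima may be restricted to polynomials with $\|Q\circ\psi\|\le2\|\phi\|$ and $\|Q\circ\tilde\psi\|\le2\|\phi\|$, respectively. If $Ce\le1/2$, then (B.2) gives $\|Q\circ\psi\|\le4\|\phi\|$ in both cases. A second application of (B.2) proves the claim. ∎

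## References

Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge University Press.

Bücher, A. and Krali, M. (2026). Causal and conditional tail coefficients: asymptotics, inference and graph recovery. arXiv:2611.18225.

Dawid, A. P. (1973). Posterior expectations for large observations. *Biometrika* 60.

Embrechts, P. and Goldie, C. M. (1980). On closure and factorization properties of subexponential and related distributions. *J. Austral. Math. Soc. Ser. A* 29.

Forsström, M. P. and Steif, J. E. (2020). A formula for hidden regular variation behavior for symmetric stable distributions. *Extremes* 23.

Gissibl, N. and Klüppelberg, C. (2018). Max-linear models on directed acyclic graphs. *Bernoulli* 24.

Gissibl, N., Klüppelberg, C. and Lauritzen, S. (2021). Identifiability and estimation of recursive max-linear models. *Scand. J. Statist.* 48.

Gnecco, N., Meinshausen, N., Peters, J. and Engelke, S. (2021). Causal discovery in heavy-tailed models. *Ann. Statist.* 49.

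Hoyer, P. O., Shimizu, S., Kerminen, A. J. and Palviainen, M. (2008). Estimation of causal effects using linear non-Gaussian causal models with hidden variables. *Int. J. Approx. Reason.* 49.

Keropyan, G., Strieder, D. and Drton, M. (2023). Rank-based causal discovery for post-nonlinear models. arXiv:2302.12341.

Kiefer, J. (1961). On large deviations of the empiric d.f. of vector chance variables and a law of the iterated logarithm. *Pacific J. Math.* 11.

Leimenstoll, L. and Schienle, M. (2026). Identification and inference for causal effects in extremes under general conditions. arXiv:2608.22957.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113.

Li, M. and Castro-Camilo, D. (2026). Causal discovery in multivariate extremes via tail asymmetry. arXiv:2604.21620.

Nagaev, A. and Zaigraev, A. (2005). New large-deviation local theorems for sums of independent and identically distributed random vectors when the limit distribution is α-stable. *Bernoulli* 11.

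Pasche, O. C., Chavez-Demoulin, V. and Davison, A. C. (2023). Causal modelling of heavy-tailed variables and confounders with application to river flow. *Extremes* 26.

Rosenbaum, S. (1954). Tables for a nonparametric test of location. *Ann. Math. Statist.* 25.

Routh, V. (2026). Rate-based causal discovery for heavy-tailed models. arXiv:2610.15051.

Routh, V. and Bai, S. (2026). Heavy tailed homogeneous structural causal models. arXiv:2604.04118.

Salehkaleybar, S., Ghassami, A., Kiyavash, N. and Zhang, K. (2020). Learning linear non-Gaussian causal models in the presence of latent variables. *J. Mach. Learn. Res.* 21.

Zhang, K. and Hyvärinen, A. (2009). On the identifiability of the post-nonlinear causal model. *Proceedings of the 25th Conference on Uncertainty in Artificial Intelligence*.
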